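\documentclass[abstract,headings=normal]{scrartcl}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Ad}{\mathcal{A}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\PGL}{\mathrm{PGL}_{2}}
\newcommand{\Hvier}{H\textsuperscript{4}}
\newcommand{\Hsechs}{H\textsuperscript{6}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title{One normal form for all 3D consistent quad-equations with the tetrahedron property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider 3D consistent systems of six a priori different quad-equations with the tetrahedron property. Over $\C$ they are known from a classification with many cases. We prove that a single formula produces all of them, over every field with at least eight elements and in every characteristic. Its input is a multi-affine polynomial which vanishes on the diagonal and is otherwise subject only to an open condition. It follows that the systems form a smooth irreducible rational variety of dimension~28. Moreover, six complex quad-equations are 3D consistent with the tetrahedron property if and only if they form a limit of systems of type $Q_{4}$.
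\end{abstract}

\section{Introduction}
Consistency around a cube has served as a criterion of integrability for lattice equations since \cite{NW,BS,Nijhoff}. Adler, Bobenko and Suris classified the consistent quad-equations with the symmetries of the square and the tetrahedron property in \cite{ABS1}. In \cite{ABS2} they admitted different equations on the six faces, provided that all are of type~Q. Boll \cite{Boll} removed this restriction and classified the complex systems with the tetrahedron property, among them many new ones with faces of the degenerate types \Hvier\ and \Hsechs. Later work has taken his list as its starting point \cite{BollSuris,Bianchi,GSL} or has searched within special ans\"atze \cite{Hietarinta}.

That classification proceeds by cases, according to the positions of the degenerate biquadratics and the roots of the discriminants. It uses normal forms over $\C$, and it does not show how its many families fit together. Degenerations of $Q_{4}$ to the other equations of type~Q are given in \cite{AS,Atkinson}. We know of no such result for the whole of Boll's list.

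In the present paper all cases are treated at once. If the four fields on the top face are frozen, the fields on the bottom face can still move along a rational curve. M\"obius transformations turn this curve into the diagonal, so that the bottom equation $A$ satisfies the \emph{linear} condition $A(t,t,t,t)=0$. We show that $A$ then determines the whole cube by explicit formulas with integer coefficients, and that an open condition is the only further restriction on $A$. This goes beyond \cite{ABS2,Boll} in three respects. One family replaces the list. The ground field is arbitrary, apart from the five fields with fewer than eight elements, where an extension may be needed. Finally, we obtain the global structure of the set of all systems, and with it a characterization of the tetrahedron property as the property of being a limit of $Q_{4}$. The proof of the normal form uses no earlier classification.

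The paper is arranged as follows. In Section~\ref{faces} we attach $2\times2$ matrices to a quad-equation which vanishes on the diagonal. In Section~\ref{cubes} we build a cube from them and prove that every system with the tetrahedron property arises in this way (Theorems~\ref{construction} and~\ref{classification}). Section~\ref{variety} describes the variety of all systems. In Section~\ref{baecklund} we identify the B\"acklund transformations of a given quad-equation with families of rational curves.

\section{Quad-Equations on One Face}\label{faces}
Let $\K$ be a field. We regard a multi-affine polynomial as a form of degree one in each of its variables on $\Pp^{1}$. Thus M\"obius transformations act on each variable, $\infty$ is a permitted value, and a polynomial in which one of the variables is missing counts as reducible. Reducibility means that, for some splitting of the variables into two groups, the matrix of coefficients has rank at most one. This is a closed condition, unaffected by extensions of $\K$.

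A \emph{quad-equation} is an irreducible multi-affine polynomial $Q(p,q,r,s)$. Its \emph{biquadratics} are
\[Q^{p,q}=Q_{r}Q_{s}-QQ_{rs},\]
where subscripts denote derivatives. On solutions of $Q=0$ we have $Q^{p,q}=Q_{r}Q_{s}$. A solution in an extension field of $\K$ is called \emph{generic} if three of its entries are algebraically independent over $\K$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item A multi-affine polynomial is irreducible if it has a zero at which none of its first derivatives, taken in local coordinates on $\Pp^{1}$, vanishes.
\item In a generic solution of a quad-equation $Q$ any three entries are algebraically independent. No first derivative and no biquadratic of $Q$ vanishes there. Each entry is an invertible M\"obius function of any other one over the field generated by the remaining two.
\end{enumerate}
\begin{proof}
The factors of a multi-affine polynomial have disjoint sets of variables. If one factor vanishes at a point, then so do the derivatives of the product with respect to the variables of the other. This gives the first claim.

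The ideal of relations of a generic solution is a prime of height one containing $Q$, so it equals $(Q)$. It contains no non-zero polynomial in only three of the variables, and $Q$ can be solved for each variable. This gives the second claim.
\end{proof}
\end{lemma}

Throughout, $(i,j,k,l)$ denotes a permutation of $(1,2,3,4)$.

\subsection{Equations Vanishing on the Diagonal}
The multi-affine polynomials with $A(t,t,t,t)=0$ form the vector space of dimension~11 of all
\begin{equation}\label{A}
A=\sum_{i}a_{i}x_{j}x_{k}x_{l}+\sum_{i<j}b_{ij}x_{i}x_{j}+\sum_{i}c_{i}x_{i},\qquad
\sum_{i}a_{i}=\sum_{i<j}b_{ij}=\sum_{i}c_{i}=0.
\end{equation}
Put $b_{ji}=b_{ij}$, $b_{i}=b_{ij}+b_{ik}+b_{il}$ and
\[m_{i}(t)=A_{x_{i}}(t,t,t,t)=-a_{i}t^{2}+b_{i}t+c_{i}.\]
Then $m_{1}+m_{2}+m_{3}+m_{4}=0$. We call $A$ \emph{admissible} if none of the $m_{i}$ is the zero polynomial, and we write $\Ad$ for the set of admissible polynomials. They are quad-equations by Lemma~\ref{basic}. We abbreviate $A^{x_{i},x_{j}}$ to $A^{i,j}$.

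We define twelve polynomials $\beta_{ij}^{k}=\beta_{ji}^{k}$, multi-affine in $x_{i},x_{j}$. For $i<j<k$, with $l$ the remaining index, let
\begin{equation}\label{beta}
\begin{aligned}
\beta_{jk}^{i}&=-a_{i}x_{j}x_{k}+b_{i}x_{k}+c_{i},\\
\beta_{ik}^{j}&=-a_{j}x_{i}x_{k}+b_{ij}x_{i}+(b_{jk}+b_{jl})x_{k}+c_{j},\\
\beta_{ij}^{k}&=-a_{k}x_{i}x_{j}-(b_{ij}+b_{il})x_{i}-b_{jl}x_{j}+c_{k}.
\end{aligned}
\end{equation}

\begin{lemma}\label{betalemma}
For every permutation $(i,j,k,l)$,
\begin{equation}\label{split}
A\big|_{x_{l}=x_{i}}=(x_{j}-x_{i})\,\beta_{ik}^{j}+(x_{k}-x_{i})\,\beta_{ij}^{k}.
\end{equation}
Every solution of \eqref{split} by twelve such multi-affine polynomials is obtained from \eqref{beta} by adding $s_{l}(x_{i}-x_{j})$ to $\beta_{ij}^{k}$ for all even $(i,j,k,l)$, with unique constants $s_{1},\dots,s_{4}$.
\begin{proof}
In \eqref{split} the terms of degree three and one agree because $\sum a_{i}=\sum c_{i}=0$. In degree two there are four coefficients to compare for each position of $i$ among the three indices different from $l$. By \eqref{beta} they agree either identically or because $\sum b_{ij}=0$.

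Let $\epsilon$ be the difference of two solutions. Then $(x_{j}-x_{i})\epsilon_{ik}^{j}+(x_{k}-x_{i})\epsilon_{ij}^{k}=0$, so $\epsilon_{ij}^{k}=s(x_{i}-x_{j})$ and $\epsilon_{ik}^{j}=s(x_{k}-x_{i})$ with one constant $s$. Permuting $(i,j,k)$ cyclically shows that $s$ depends only on $l$.
\end{proof}
\end{lemma}

Differentiating \eqref{split} with respect to $x_{k}$ gives $\beta_{ij}^{k}(t,t)=m_{k}(t)$. Since $A^{i,j}(t,t)=m_{k}(t)m_{l}(t)$, the quotient
\[\delta_{ij}=\frac{A^{i,j}-\beta_{ij}^{k}\beta_{ij}^{l}}{x_{i}-x_{j}}\]
is a multi-affine polynomial in $x_{i},x_{j}$. For \emph{even} $(i,j,k,l)$ we put
\begin{equation}\label{B}
B_{ij}=(x_{i}-x_{j})\,y_{k}y_{l}+\beta_{ij}^{k}\,y_{k}-\beta_{ij}^{l}\,y_{l}+\delta_{ij},\qquad
L_{ij}=\begin{pmatrix}\beta_{ij}^{l}&-\delta_{ij}\\x_{i}-x_{j}&\beta_{ij}^{k}\end{pmatrix}.
\end{equation}
The equation $B_{ij}=0$ says that $y_{k}=L_{ij}[y_{l}]$, where matrices act as M\"obius transformations. We have $B_{ji}=-B_{ij}$ and $\det L_{ij}=A^{i,j}$, and $L_{ji}$ is the adjugate of $L_{ij}$.

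\subsection{A Matrix Identity}
\begin{lemma}\label{key}
Let $A$ be admissible and $(i,j,k,l)$ even. On a generic solution of $A=0$,
\begin{equation}\label{LL}
L_{ij}L_{ik}=A_{x_{l}}\,L_{li}.
\end{equation}
\begin{proof}
In this proof we rename the indices $(i,j,k,l)$ as $(0,1,2,3)$, and we let $(p,q,r)$ run through the cyclic permutations of $(1,2,3)$. With $t=x_{0}$ and $u_{p}=x_{p}-t$ we have
\[A=a\,u_{1}u_{2}u_{3}+n_{1}u_{2}u_{3}+n_{2}u_{3}u_{1}+n_{3}u_{1}u_{2}+m_{1}u_{1}+m_{2}u_{2}+m_{3}u_{3},\]
with coefficients in $\K[t]$. Write $\beta_{0p}^{q}=m_{q}+\sigma_{p}^{q}u_{p}$ and $\beta_{0p}^{r}=m_{r}+\sigma_{p}^{r}u_{p}$, where the $\sigma$'s lie in $\K[t]$. Then \eqref{split} says that $\sigma_{p}^{q}+\sigma_{q}^{p}=n_{r}$.

Let $T_{p}=\left(\begin{smallmatrix}1&s_{p}\\0&1\end{smallmatrix}\right)$ with $s_{p}\in\K[t]$. Replacing $L_{0p}$ by $T_{q}^{-1}L_{0p}T_{r}$ does not affect the validity of \eqref{LL}. It replaces $\sigma_{p}^{q}$ by $\sigma_{p}^{q}-s_{r}$ and $\sigma_{q}^{p}$ by $\sigma_{q}^{p}+s_{r}$. So we may assume that $\sigma_{p}^{q}=0$ and $\sigma_{p}^{r}=n_{q}$. The upper right entry of $L_{0p}$ is fixed by
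\[\det L_{0p}=A^{0,p}=(m_{q}+n_{r}u_{p})(m_{r}+n_{q}u_{p})-m_{p}u_{p}(n_{p}+au_{p}),\]
and we obtain
\[L_{0p}=\begin{pmatrix}m_{r}+n_{q}u_{p}&\;n_{r}(m_{r}+n_{q}u_{p})-m_{p}(n_{p}+au_{p})\\-u_{p}&m_{q}\end{pmatrix}.\]
Write $A=A'u_{3}+A''$, so that
\[A'=A_{x_{3}}=au_{1}u_{2}+n_{2}u_{1}+n_{1}u_{2}+m_{3},\qquad A''=n_{3}u_{1}u_{2}+m_{1}u_{1}+m_{2}u_{2}.\]
Multiplying out, we find
\[L_{01}L_{02}=\begin{pmatrix}m_{1}A'&*\\-A''&m_{2}A'-n_{1}A''\end{pmatrix},\qquad
L_{30}=\begin{pmatrix}m_{1}&*\\u_{3}&m_{2}+n_{1}u_{3}\end{pmatrix}.\]
On a solution $A''=-A'u_{3}$, so the three displayed entries of $L_{01}L_{02}$ and $A'L_{30}$ agree. Their determinants agree too, both being $A_{x_{1}}A_{x_{2}}A_{x_{3}}^{2}$. As $A'u_{3}\neq0$, the fourth entries are equal.
\end{proof}
\end{lemma}

\begin{rem}
For fixed $x_{i}$ the polynomial $A$ is a $2\times2\times2$ array, and its three biquadratics are binary quadratic forms. The computation above was suggested by Bhargava's description of Gauss composition through such arrays \cite{Bhargava}. For the cross-ratio equation, relations of the shape $L_{ij}L_{ik}L_{il}=\mathrm{Id}$ are used in \cite[Appendix~A]{AFIT}.
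\end{rem}

\section{Quad-Equations on a Cube}\label{cubes}
We place $x_{1},x_{2},x_{3},x_{4}$ in cyclic order on the bottom face of a cube, and $y_{i}$ at the vertex \emph{antipodal} to $x_{i}$. The neighbours of $x_{1}$ are then $x_{2},x_{4},y_{3}$. A \emph{system} consists of six quad-equations, each given up to a factor:
\begin{equation}\label{system}
\begin{gathered}
A(x_{1},x_{2},x_{3},x_{4})=0,\qquad \bar{A}(y_{1},y_{2},y_{3},y_{4})=0,\\
B_{ij}(x_{i},x_{j},y_{k},y_{l})=0,\qquad ij\in\{12,23,34,14\}.
\end{gathered}
\end{equation}
For the moment these polynomials are arbitrary. Two systems are \emph{equivalent} if they differ by M\"obius transformations over $\K$ of the eight fields.

Take $x_{1},x_{2},x_{4},y_{3}$ as indeterminates, let $F=\K(x_{1},x_{2},x_{4},y_{3})$, and compute $x_{3},y_{4},y_{2}\in F$ from $A,B_{12},B_{14}$. The system is \emph{3D consistent} if $\bar{A}$, $B_{23}$ and $B_{34}$ give the same $y_{1}\in F$. It has the \emph{tetrahedron property} if, in addition, both $(x_{1},x_{3},y_{2},y_{4})$ and $(x_{2},x_{4},y_{1},y_{3})$ are algebraically dependent over $\K$. We then call the system \emph{tetrahedral}.

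Over $\C$ the next two lemmas are known \cite{ABS2,Boll,BollSuris}. We give proofs which work in every characteristic.

\begin{lemma}\label{eight}
In a tetrahedral system the two tetrahedron relations are given by quad-equations $B_{13}(x_{1},x_{3},y_{2},y_{4})$ and $B_{24}(x_{2},x_{4},y_{1},y_{3})$. All eight equations are solved generically in $F$, and for every $n$,
\[F=\K(x_{i},x_{j},x_{k},y_{n})=\K(y_{i},y_{j},y_{k},x_{n}).\]
\begin{proof}
The equations $A$ and $B_{12}$ are solved generically, so $x_{4}\in\K(x_{1},x_{2},x_{3})$ and $y_{3}\in\K(x_{1},x_{2},y_{4})$. Hence $x_{2}$ and its neighbours $x_{1},x_{3},y_{4}$ generate $F$. Repeating this step, we see that every vertex together with its neighbours generates $F$. In particular, all six face equations are solved generically.

The element $y_{1}$ is algebraic over $\K(x_{2},x_{4},y_{3})$ and lies in a purely transcendental extension of this field. So it lies in the field itself. By $B_{12}$ and $\bar{A}$, it is an invertible M\"obius function of $x_{2}$ over $\K(x_{1},x_{4},y_{3})$, which contains $y_{2}$. By symmetry, $y_{1}$ also has degree one in $x_{4}$ and in $y_{3}$. Writing it as a reduced fraction gives the quad-equation $B_{24}$. Starting from the vertex $x_{2}$ gives $B_{13}$. The last claim follows by solving the eight equations.
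\end{proof}
\end{lemma}

The shape of the eight equations $A,\bar{A},B_{ij}$ is invariant under permutations of the indices and under $x\leftrightarrow y$. Putting the tetrahedra on the same footing as the faces is an idea of \cite{Boll}, developed in \cite{Bianchi}.

\begin{lemma}\label{match}
In a tetrahedral system, $B_{ij}^{x_{i},x_{j}}$ is a non-zero constant multiple of $A^{x_{i},x_{j}}$, and $B_{ij}^{y_{k},y_{l}}$ is a non-zero constant multiple of $\bar{A}^{y_{k},y_{l}}$.
\begin{proof}
The field $x_{i}$ occurs in $A,B_{ij},B_{ik},B_{il}$, and any two of these equations share exactly one further field. The differentials of these six fields span the three-dimensional space of differentials of $F$ over $\K(x_{i})$.

Let $Q(x_{i},p,q,r)$ be one of the four equations. Dividing $dQ=0$ by $Q_{p}Q_{q}Q_{r}$ gives
\[\frac{dp}{Q^{x_{i},p}}+\frac{dq}{Q^{x_{i},q}}+\frac{dr}{Q^{x_{i},r}}=0.\]
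These four relations among six generators must be linearly dependent. So there are $\lambda_{Q}\in F$, not all zero, with $\lambda_{Q}/Q^{x_{i},p}+\lambda_{R}/R^{x_{i},p}=0$ whenever $Q$ and $R$ share the field $p$. Then no $\lambda_{Q}$ is zero, and
\[\frac{A^{x_{i},x_{j}}}{B_{ij}^{x_{i},x_{j}}}\cdot\frac{B_{ij}^{x_{i},y_{l}}}{B_{ik}^{x_{i},y_{l}}}\cdot\frac{B_{ik}^{x_{i},x_{k}}}{A^{x_{i},x_{k}}}=-1.\]
Since $x_{i},x_{j},x_{k},y_{l}$ are independent, the first factor does not depend on $x_{j}$. Exchanging $i$ and $j$ shows that it does not depend on $x_{i}$ either. The second claim follows by the symmetry $x\leftrightarrow y$.
\end{proof}
\end{lemma}

\subsection{The Normal Form}
Let $A$ be admissible and let the $B_{ij}$ be given by \eqref{B}. Solve $B_{12}=0$ for $x_{2}$ and $B_{13}=0$ for $x_{3}$, insert the results into $B_{23}$, and multiply by $(B_{12})_{x_{2}}(B_{13})_{x_{3}}$. This gives a polynomial $G(x_{1},y_{1},y_{2},y_{3},y_{4})$ of degree at most one in each of $y_{1},y_{2},y_{3}$ and at most three in $y_{4}$. We put
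\begin{equation}\label{Abar}
\bar{A}=G\,/\,G_{y_{1}y_{2}y_{3}}.
\end{equation}
From now on we write $z_{i}=1/y_{i}$.

\begin{theo}\label{construction}
Let $\K$ be any field and $A$ admissible. Then \eqref{Abar} is a multi-affine polynomial in $y_{1},\dots,y_{4}$ alone, of the form
\[\bar{A}=y_{1}y_{2}y_{3}+y_{1}y_{2}y_{4}+y_{1}y_{3}y_{4}+y_{2}y_{3}y_{4}+\text{terms of degree at most two}.\]
Its coefficients are universal integer polynomials in those of $A$. The polynomials \eqref{A}, \eqref{B} and \eqref{Abar} are the eight equations of a tetrahedral system, which we denote by $\Sigma(A)$.
\begin{proof}
\emph{Step 1: seven equations.} For even $(i,j,k,l)$ we have
\begin{equation}\label{Bz}
z_{k}z_{l}B_{ij}=x_{i}-x_{j}+\beta_{ij}^{k}z_{l}-\beta_{ij}^{l}z_{k}+\delta_{ij}z_{k}z_{l}.
\end{equation}
This vanishes at $x_{i}=x_{j}=t$, $z_{k}=z_{l}=0$, with derivatives $1,-1,m_{k}(t),-m_{l}(t)$. So $B_{ij}$ is a quad-equation by Lemma~\ref{basic}.

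Let $E$ be the field generated by a generic solution of $A=0$, and let $F=E(y_{1})$ with $y_{1}$ transcendental over $E$. The matrices $L_{ij}$ are invertible over $E$. Define $y_{2},y_{3},y_{4}$ by the three equations $B_{ij}=0$ which contain $y_{1}$. By Lemma~\ref{key}, any two of the equations $B_{ij}=0$, $B_{ik}=0$, $B_{il}=0$ imply the third. Hence all six equations $B_{ij}=0$ hold in $F$. Every $y_{l}$ is transcendental over $E$, so they are solved generically. In particular, $F=\K(y_{i},y_{j},y_{k},x_{l})$.

\emph{Step 2: the eighth equation in characteristic zero.} The differentials of $F$ over $\K$ form a space of dimension four. The elements $\omega_{n}=A_{x_{n}}dx_{n}$ span a hyperplane $H$, and $\sum\omega_{n}=0$ is the only relation among them. No $dy_{l}$ lies in $H$. Fix $\theta\notin H$. Then a non-zero multiple of $dy_{l}$ can be written as
\[\theta_{l}=\theta+\sum_{n}e_{ln}\omega_{n},\qquad e_{ll}=0.\]
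Differentiating $B_{ij}=0$ shows that $\theta_{k}-\theta_{l}$ lies in the span of $\omega_{i}$ and $\omega_{j}$. So its coefficients at $\omega_{k}$ and $\omega_{l}$ are equal, which means that $e_{kl}=-e_{lk}$.

Border the matrix $(e_{ln})$ by a column of entries $1$, a row of entries $-1$, and a zero in the corner. The result is skew-symmetric of order five, hence singular. So there are $\lambda_{1},\dots,\lambda_{4}$, not all zero, such that $\sum_{l}\lambda_{l}=0$ and $\sum_{l}\lambda_{l}e_{ln}$ is independent of $n$. Then $\sum_{l}\lambda_{l}\theta_{l}=0$.

Thus $y_{1},\dots,y_{4}$ are algebraically dependent. Since $F=\K(y_{i},y_{j},y_{k},x_{l})$, the elements $y_{i},y_{j},y_{k}$ are independent and $y_{l}\in\K(y_{i},y_{j},y_{k})$. This holds for every $l$, so the irreducible relation $R(y_{1},\dots,y_{4})=0$ is a quad-equation.

\emph{Step 3: the formula over $\Z$.} Let $\Lambda$ be the polynomial ring over $\Z$ in eleven free coefficients of \eqref{A}. We apply Step~2 to the universal $A$ over the field of fractions of $\Lambda$, and we choose $R$ primitive in $\Lambda[y_{1},\dots,y_{4}]$.

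The polynomial $G$ vanishes in $F$, and $x_{1}$ is transcendental over the field generated by the $y_{l}$. By Gauss' lemma and the degrees of $G$, we get $G=fR$ with $f\in\Lambda[x_{1},y_{4}]$ of degree at most two in $y_{4}$. By \eqref{Bz}, the equations $B_{12}=B_{13}=0$ give
\[x_{2}=x_{1}+m_{3}z_{4}-m_{4}z_{3}+O(z^{2}),\qquad x_{3}=x_{1}+m_{4}z_{2}-m_{2}z_{4}+O(z^{2}),\]
where $m_{n}=m_{n}(x_{1})$. For these values,
\[z_{1}z_{4}B_{23}=x_{2}-x_{3}+m_{1}z_{4}-m_{4}z_{1}+O(z^{2}).\]
Using $\sum m_{n}=0$, we obtain
\[(z_{4}^{2}f)\,(z_{1}z_{2}z_{3}z_{4}R)=z_{1}z_{2}z_{3}z_{4}^{3}\,G=-m_{4}(x_{1})\,(z_{1}+z_{2}+z_{3}+z_{4})+O(z^{2}).\]
The right-hand side is not divisible by $z_{4}$, so the polynomial $z_{4}^{2}f$ does not vanish at $z_{4}=0$. Therefore $z_{1}z_{2}z_{3}z_{4}R=\lambda\sum z_{n}+O(z^{2})$, where $\lambda\in\Lambda$ divides all coefficients of $m_{4}$. This forces $\lambda=\pm1$, and we choose $\lambda=1$.

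Now $R$ has the form stated in the theorem, and the coefficient of $y_{4}^{2}$ in $f$ is $-m_{4}(x_{1})$. Since $R_{y_{1}y_{2}y_{3}}=1$, we have $f=G_{y_{1}y_{2}y_{3}}$ and $R=\bar{A}$.

\emph{Step 4: an arbitrary field.} The identity $G=f\bar{A}$ specializes to every admissible $A$ over $\K$. In the field $F$ of Step~1 we have $G=0$. We also have $f\neq0$, because $m_{4}\neq0$ and $x_{1},y_{4}$ are independent. Hence $\bar{A}=0$ in $F$. Lemma~\ref{basic}, applied at $z=0$, shows that $\bar{A}$ is a quad-equation. So all eight equations have a common solution in which $x_{1},x_{2},x_{4},y_{3}$ are independent, and the system is tetrahedral.
\end{proof}
\end{theo}

\begin{rem}
The linear algebra in Step~2 is M\"obius' theorem on mutually inscribed tetrahedra. Its connection with linear lattice equations is discussed by Doliwa \cite{Doliwa}, who attributes it to Suris.
\end{rem}

\subsection{Completeness}
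A \emph{marking} of a tetrahedral system is a solution $p\in\Pp^{1}(\K)^{4}$ of $\bar{A}=0$ with two properties:
\begin{itemize}
\item[(M1)] all six forms $B_{ij}(x_{i},x_{j},p_{k},p_{l})$ in $x_{i},x_{j}$ are irreducible;
\item[(M2)] for every $l$, at least one of the three forms $B_{ij}(x_{i},x_{j},y_{k},p_{l})$ in $x_{i},x_{j},y_{k}$ is irreducible.
\end{itemize}
The determinant of the form in (M1) is $\pm B_{ij}^{y_{k},y_{l}}(p_{k},p_{l})$. By Lemma~\ref{match}, (M1) therefore means that no first derivative of $\bar{A}$ vanishes at $p$. The point $\infty=(\infty,\infty,\infty,\infty)$ is a marking of $\Sigma(A)$.

\begin{lemma}\label{markings}
If $\K$ has at least eight elements, then every tetrahedral system has a marking.
\begin{proof}
For each $l$ choose one $B_{ij}$ containing $y_{l}$. Let $\varphi_{l}(y_{l})$ be a non-zero coefficient of $B_{ij}^{x_{i},y_{l}}$ with respect to $x_{i}$, regarded as a binary quadratic form. Suppose that (M1) holds and that $B_{ij}(x_{i},x_{j},y_{k},p_{l})$ is reducible. Then it has a factor in $y_{k}$ alone. So $B_{ij}^{x_{i},y_{l}}$ vanishes identically at $y_{l}=p_{l}$, and $\varphi_{l}(p_{l})=0$.

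Solve $\bar{A}=0$ for $y_{1}$ in homogeneous coordinates and insert the result into
\[\bar{A}^{y_{2},y_{3}}\,\bar{A}^{y_{2},y_{4}}\,\bar{A}^{y_{3},y_{4}}\;\varphi_{1}(y_{1})\varphi_{2}(y_{2})\varphi_{3}(y_{3})\varphi_{4}(y_{4}).\]
This gives a non-zero form of degree eight in each of $y_{2},y_{3},y_{4}$. As $\Pp^{1}(\K)$ has at least nine points, the form is non-zero at some $(p_{2},p_{3},p_{4})$. There $p_{1}$ is determined, no first derivative of $\bar{A}$ vanishes, and (M2) holds.
\end{proof}
\end{lemma}

\begin{theo}\label{classification}
Let $\K$ be any field.
\begin{enumerate}
\item Every marked tetrahedral system is equivalent to $(\Sigma(A),\infty)$ for some admissible $A$.
\item Two marked systems $(\Sigma(A),\infty)$ and $(\Sigma(A'),\infty)$ are equivalent if and only if $A'$ arises from $A$ by a constant factor and one common M\"obius transformation of $x_{1},\dots,x_{4}$.
\end{enumerate}
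In particular, if $\K$ has at least eight elements, then a system is 3D consistent with the tetrahedron property if and only if it is equivalent to some $\Sigma(A)$.
\begin{proof}
\emph{Step 1: the bottom fields.} Move the marking to $\infty$, and let $P_{ij}(x_{i},x_{j})$ be the coefficient of $y_{k}y_{l}$ in $B_{ij}$. By (M1) there are unique M\"obius transformations of $x_{2},x_{3},x_{4}$ after which $P_{1j}$ is proportional to $x_{1}-x_{j}$ for $j=2,3,4$.

Let $\mathcal{O}\subset F$ be the local ring of $\K(x_{1})[z_{2},z_{3},z_{4}]$ at the origin. The equation $z_{k}z_{l}B_{1j}=0$ shows that $x_{j}$ lies in $\mathcal{O}$ and has residue $x_{1}$. The polynomial $z_{1}z_{2}z_{3}z_{4}\bar{A}$ has no constant term, and its derivative in $z_{1}$ at the origin is not zero. So $z_{1}$ lies in the maximal ideal of $\mathcal{O}$. Reducing the equations modulo this ideal gives
\[A(t,t,t,t)=0,\qquad P_{ij}(t,t)=0.\]
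Thus $A$ has the form \eqref{A}. After scaling the $B_{ij}$ we have, for even $(i,j,k,l)$,
\[B_{ij}=(x_{i}-x_{j})\,y_{k}y_{l}+\gamma_{ij}^{k}\,y_{k}-\gamma_{ij}^{l}\,y_{l}+\epsilon_{ij},\]
where $\gamma_{ij}^{k}=\gamma_{ji}^{k}$ and $\epsilon_{ij}=-\epsilon_{ji}$ are multi-affine in $x_{i},x_{j}$.

\emph{Step 2: the matrices.} Form $M_{ij}$ from $\gamma$ and $\epsilon$ as $L_{ij}$ is formed from $\beta$ and $\delta$. By Lemma~\ref{match}, $\det M_{ij}=\kappa_{ij}A^{i,j}$ with $\kappa_{ij}\in\K^{*}$.

For even $(i,j,k,l)$, both $M_{ij}M_{ik}$ and $M_{li}$ send $y_{j}$ to $y_{k}$. The element $y_{j}$ is transcendental over $E=\K(x_{1},\dots,x_{4})\subset F$. Hence
\[M_{ij}M_{ik}=\rho_{il}\,A_{x_{l}}M_{li},\qquad \rho_{il}\in E^{*}.\]
Taking determinants gives $\rho_{il}^{2}=\kappa_{ij}\kappa_{ik}/\kappa_{il}$. Since $E$ is purely transcendental over $\K$, we get $\rho_{il}\in\K^{*}$.

In $E$ we have $A_{x_{l}}(x_{l}-x_{i})=-A|_{x_{l}=x_{i}}$. So the lower left entries give
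\begin{equation}\label{rho}
\rho_{il}\,A\big|_{x_{l}=x_{i}}=(x_{j}-x_{i})\,\gamma_{ik}^{j}+(x_{k}-x_{i})\,\gamma_{ij}^{k}.
\end{equation}
This is an identity of polynomials, because $x_{i},x_{j},x_{k}$ are independent. It is symmetric in $j$ and $k$, so it holds for all permutations.

\emph{Step 3: the top fields.} Differentiating \eqref{rho} with respect to $x_{k}$ and using the symmetry of $\gamma_{ij}^{k}$ in $i,j$, we find
\[\gamma_{ij}^{k}(t,t)=\rho_{il}\,m_{k}(t)=\rho_{jl}\,m_{k}(t).\]
The coefficient of $y_{k}$ in $B_{ij}$ is $(x_{i}-x_{j})y_{l}\pm\gamma_{ij}^{k}$. It is reducible if $\gamma_{ij}^{k}(t,t)=0$. So (M2) shows that no $m_{k}$ is zero. Hence $A$ is admissible, and $\rho_{il}=\rho_{l}$ depends only on $l$.

Substitute $\rho_{l}y_{l}$ for $y_{l}$ and divide $B_{ij}$ by $\rho_{k}\rho_{l}$. This replaces $\gamma_{ij}^{k}$ by $\gamma_{ij}^{k}/\rho_{l}$, so the $\gamma$'s now solve \eqref{split}. Substituting $y_{l}+s_{l}$ for $y_{l}$ adds $s_{l}(x_{i}-x_{j})$ to $\gamma_{ij}^{k}$ for even $(i,j,k,l)$. By Lemma~\ref{betalemma}, a unique choice of the $s_{l}$ gives $\gamma=\beta$.

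On the diagonal, $\det M_{ij}$ and $A^{i,j}$ now both equal $m_{k}m_{l}\neq0$. As they are proportional, they are equal, and therefore $\epsilon_{ij}=\delta_{ij}$. So the six $B_{ij}$ are those of \eqref{B}. They determine $\bar{A}$ as the relation among the $y_{l}$. This proves the first claim.

An equivalence between $(\Sigma(A),\infty)$ and $(\Sigma(A'),\infty)$ preserves the curve defined by the $P_{ij}$, which is the diagonal. So it acts on all $x_{i}$ by the same transformation. Conversely, apply one transformation to all $x_{i}$ in $\Sigma(A)$, and let $A'$ be any non-zero multiple of the new bottom polynomial. Then Step~1 changes nothing, and Steps~2 and~3 lead to $\Sigma(A')$. This proves the second claim. The last one follows from Lemma~\ref{markings} and Theorem~\ref{construction}.
\end{proof}
\end{theo}

\begin{rem}
If the coordinate $x_{1}$ and the constant factor of $A$ are fixed, then the proof shows that the transformation to the normal form is unique. Without markings, $\Sigma(A)$ and $\Sigma(A')$ are equivalent exactly when Step~1, applied to some marking of $\Sigma(A)$, produces $A'$ up to the changes in the second claim.
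\end{rem}

\subsection{Two Examples}
For $A=\sum c_{i}x_{i}$ with $\sum c_{i}=0$ and all $c_{i}\neq0$, we get $\beta_{ij}^{k}=c_{k}$ and $\delta_{ij}=0$. The system is linear:
\[x_{i}-x_{j}+c_{k}z_{l}-c_{l}z_{k}=0\quad\text{for even }(i,j,k,l),\qquad z_{1}+z_{2}+z_{3}+z_{4}=0.\]
In characteristic two we may take all $c_{i}=1$. So there the system in which the four fields of every face add up to zero is tetrahedral. Over $\C$ it is not \cite[Example~1]{ABS2}.

Next, let $A=(x_{1}-x_{3}+\mu)(x_{2}-x_{4}+\nu)-\mu\nu$ with $\mu\nu\neq0$, a form of the equation $H_{1}$. Put $w_{3}=1/(y_{3}+1)$ and $w_{l}=1/y_{l}$ for $l\neq3$. Then \eqref{B} gives the side faces
\begin{align*}
x_{1}-x_{2}&=\nu w_{4}-\mu w_{3},& x_{2}-x_{3}&=-\nu w_{4}-\mu w_{1},\\
x_{3}-x_{4}&=\mu w_{1}-\nu w_{2},& x_{1}-x_{4}&=-\nu w_{2}-\mu w_{3},
\end{align*}
and the top face is $(1-w_{1}-w_{3})(1-w_{2}-w_{4})=1$. In the terminology of \cite{Boll}, this system has two faces of type \Hvier\ and four of type \Hsechs.

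\section{The Variety of Tetrahedral Systems}\label{variety}
In this section $\K$ is algebraically closed. The systems \eqref{system} form an open subset $\mathcal{U}$ of $(\Pp^{15})^{6}$. Let $\Cu\subset\mathcal{U}$ be the set of tetrahedral systems, with its reduced structure.

\begin{theo}\label{smooth}
In every characteristic, $\Cu$ is closed in $\mathcal{U}$ and is a smooth irreducible rational variety of dimension~28.
\begin{proof}
On $\mathcal{U}$, the fields computed from the initial data are quotients of polynomials in these data and in the coefficients of the system. The denominators never vanish identically in the data. So 3D consistency is a closed condition.

By Lemma~\ref{eight}, each tetrahedron relation means that a homogeneous linear system for the sixteen coefficients of $B_{13}$ or $B_{24}$ has a non-zero solution. This is a closed condition as well. On $\Cu$ the solution spaces have dimension one, so $B_{13}$ and $B_{24}$ depend regularly on the point of $\Cu$.

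By Theorems~\ref{construction} and~\ref{classification}, $\Cu$ is the image of the morphism
\[\Phi\colon\PGL^{8}\times\Ad\to(\Pp^{15})^{6},\qquad(g,A)\mapsto g\cdot\Sigma(A).\]
Hence it is irreducible.

Let $\Cu_{0}$ be the set of systems with a marking of the form $(p_{1},\infty,\infty,\infty)$. This set is open in $\Cu$, and $p_{1}$ is a regular function from it to $\Pp^{1}$. Its translates under $\PGL^{8}$ cover $\Cu$. Let $\Gamma\subset\PGL^{8}$ be the subgroup which acts trivially on $x_{1}$, by affine maps on $y_{2}$ and $y_{3}$, by translations on $y_{4}$, and arbitrarily on $x_{2},x_{3},x_{4},y_{1}$. It is a smooth rational variety of dimension $2+2+1+12=17$.

We claim that $\Phi$ maps $\Gamma\times\Ad$ isomorphically onto $\Cu_{0}$. The inverse map is given by the proof of Theorem~\ref{classification}, where we fix the constant factor of $A$ by requiring $\rho_{4}=1$. Its result is unique, and each of its steps is regular. Indeed, a transformation sending $p_{1}$ to $\infty$ can be chosen regularly near each point. The transformations of $x_{2},x_{3},x_{4}$ are read off from the non-degenerate forms $P_{1j}$. By \eqref{rho}, each $\rho_{l}$ is locally a quotient of two coefficients. Each $s_{l}$ is a coefficient of $\pm(\beta_{ij}^{k}-\gamma_{ij}^{k})$. This proves the claim.

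So $\Cu$ is covered by open copies of $\Gamma\times\Ad$, which is smooth and rational of dimension $17+11=28$.
\end{proof}
\end{theo}

For $\K=\C$ we use the following facts. A face is of type~Q if none of its four edge biquadratics has a linear factor in one variable alone. By \cite[Theorem~4]{ABS2}, a 3D consistent system with six faces of type~Q is equivalent to one of the systems $Q_{1},\dots,Q_{4}$. Only for $Q_{4}$ does the discriminant of an edge biquadratic, a binary quartic, have four distinct roots. The systems $Q_{4}$ are tetrahedral \cite{ABS1}. We call a system equivalent to one of them a \emph{$Q_{4}$ system}.

\begin{theo}\label{Q4}
A system of six complex quad-equations is 3D consistent with the tetrahedron property if and only if it is a limit of $Q_{4}$ systems. More precisely, for every admissible $A$ there is a polynomial $A'$ of the form \eqref{A} such that $\Sigma(A+\varepsilon A')$ is a $Q_{4}$ system for all but finitely many $\varepsilon\in\C$.
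\begin{proof}
Limits of $Q_{4}$ systems in $\mathcal{U}$ are tetrahedral, because $\Cu$ is closed.

Conversely, consider the systems in $\Cu$ with six faces of type~Q for which the discriminant of $A^{1,2}$ has four distinct roots. They form a non-empty Zariski open set, which is invariant under $\PGL^{8}$ and consists of $Q_{4}$ systems. By Theorem~\ref{classification}, its preimage under $\Sigma$ is a non-empty open subset of $\Ad$. Choose $A'$ such that $A+A'$ lies in this subset. Then so do all but finitely many points of the line $A+\varepsilon A'$, and $\Sigma(A+\varepsilon A')\to\Sigma(A)$ as $\varepsilon\to0$.
\end{proof}
\end{theo}

\begin{rem}
In particular, every system of \cite{Boll} with faces of type \Hvier\ or \Hsechs\ is a degeneration of $Q_{4}$, on all six faces simultaneously. The dimension 28 is accounted for by the 24 M\"obius parameters, the modulus of the elliptic curve and the three edge parameters.
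\end{rem}

\section{B\"acklund Transformations and Rational Curves}\label{baecklund}
A tetrahedral system can be extended to $\Z^{3}$ by reflecting the cube. Its side faces then give a B\"acklund transformation from the bottom equation to the top equation \cite[Section~4]{Boll}. For $\Sigma(A)$, Lemma~\ref{key} yields the zero curvature relation: $L_{14}L_{12}$ is proportional to $L_{43}L_{23}$ on $A=0$. We now describe all such transformations of a given equation.

Let $A$ be an arbitrary quad-equation. A \emph{regular curve} on $A$ is a curve of solutions
\[t\mapsto(t,g_{2}[t],g_{3}[t],g_{4}[t]),\qquad g_{j}\in\PGL(\K),\]
along which no first derivative of $A$ vanishes identically. In this section we identify two systems with bottom equation $A$ if they differ by M\"obius transformations of the top fields.

\begin{theo}\label{curves}
\begin{enumerate}
\item Over any field, the marked tetrahedral systems with bottom equation $A$ are in bijection with the regular curves on $A$. The curve of a marking $p$ is given by the equations $B_{ij}(x_{i},x_{j},p_{k},p_{l})=0$.
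\item Over an algebraically closed field of any characteristic, every quad-equation is the bottom equation of infinitely many tetrahedral systems.
\end{enumerate}
\begin{proof}
A curve is regular exactly when $A$ becomes admissible after the curve has been moved to the diagonal. So the first claim follows from Theorem~\ref{construction} and the proof of Theorem~\ref{classification}.

For the second claim, choose a solution at which no first derivative of $A$ vanishes, and move it to $\infty$. Then $A=\sum a_{i}x_{j}x_{k}x_{l}$ up to terms of degree at most two, with all $a_{i}\neq0$. By scaling the fields we arrange that $\sum a_{i}=0$ and $a_{i}+a_{j}\neq0$ for $i\neq j$.

Substitute $x_{i}=t+r_{i}$ with $r_{4}=0$. The coefficients of $t^{2}$, $t$ and $1$ in $A$ are polynomials in $r_{1},r_{2},r_{3}$ of degrees at most $1$, $2$ and $3$, and there are no higher powers of $t$. Their homogeneous parts of these degrees vanish simultaneously if and only if
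\[\sum_{i}\frac{a_{i}}{t+r_{i}}\equiv0.\]
No sum of one, two or three of the $a_{i}$ is zero, so this forces $r=0$. Thus the three equations have no common zero at infinity. By B\'ezout's theorem they have six solutions, counted with multiplicity. Each gives a curve through $\infty$, which is therefore regular.

The regular curves are defined in the nine-dimensional group $\PGL^{3}$ by an open condition and five equations, the coefficients of a quartic in $t$. We have shown that this set is not empty, so its dimension is at least four. The curves belonging to one system are parametrized by its markings, which form a variety of dimension three. Hence finitely many systems cannot account for all regular curves.
\end{proof}
\end{theo}

\section{Concluding Remarks}
Theorem~\ref{classification} reduces the classification of marked tetrahedral systems to the action of $\PGL$ and the scalars on a vector space of dimension eleven. In particular, it gives all systems defined over $\mathbb{R}$ or $\Q$, up to M\"obius transformations over the same field. Since the formulas have integer coefficients, it also shows that every tetrahedral system over a field of positive characteristic with at least eight elements lifts to characteristic zero. It suffices to lift the coefficients of $A$ and of the eight M\"obius transformations to a local domain of characteristic zero with that residue field.

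An unmarked system has as many normal forms as it has markings, and we do not select one among them. For explicit representatives of the individual complex types, the list in \cite{Boll} remains the reference. Systems without the tetrahedron property are not treated here. By Theorem~\ref{Q4}, none of them is a limit of $Q_{4}$ systems.

\begin{thebibliography}{AFIT18}

\bibitem[ABS03]{ABS1} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Classification of integrable equations on quad-graphs. The consistency approach}, Comm. Math. Phys. \textbf{233} (2003), 513--543.

\bibitem[ABS09]{ABS2} V.~E. Adler, A.~I. Bobenko, Yu.~B. Suris, \emph{Discrete nonlinear hyperbolic equations. Classification of integrable cases}, Funct. Anal. Appl. \textbf{43} (2009), 3--17. Numbering as in arXiv:0705.1663.

\bibitem[AFIT18]{AFIT} M.~Arnold, D.~Fuchs, I.~Izmestiev, S.~Tabachnikov, \emph{Cross-ratio dynamics on ideal polygons}, arXiv:1812.05337.

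\bibitem[AS04]{AS} V.~E. Adler, Yu.~B. Suris, \emph{$Q_{4}$: integrable master equation related to an elliptic curve}, Int. Math. Res. Not. (2004), 2523--2553.

\bibitem[Atk08]{Atkinson} J.~Atkinson, \emph{B\"acklund transformations for integrable lattice equations}, J. Phys. A \textbf{41} (2008), 135202.

\bibitem[Bha04]{Bhargava} M.~Bhargava, \emph{Higher composition laws I}, Ann. of Math. \textbf{159} (2004), 217--250.

\bibitem[Bol11]{Boll} R.~Boll, \emph{Classification of 3D consistent quad-equations}, J. Nonlinear Math. Phys. \textbf{18} (2011), 337--365; corrigendum, ibid. \textbf{19} (2012). Numbering as in arXiv:1009.4007.

\bibitem[Bol12]{Bianchi} R.~Boll, \emph{On Bianchi permutability of B\"acklund transformations for asymmetric quad-equations}, arXiv:1211.4374.

\bibitem[BS02]{BS} A.~I. Bobenko, Yu.~B. Suris, \emph{Integrable systems on quad-graphs}, Int. Math. Res. Not. (2002), 573--611.

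\bibitem[BS11]{BollSuris} R.~Boll, Yu.~B. Suris, \emph{On the Lagrangian structure of 3D consistent systems of asymmetric quad-equations}, arXiv:1108.0016.

\bibitem[Dol06]{Doliwa} A.~Doliwa, \emph{The B-quadrilateral lattice, its transformations and the algebro-geometric construction}, arXiv:nlin/0601057.

\bibitem[GSL16]{GSL} G.~Gubbiotti, C.~Scimiterna, D.~Levi, \emph{Algebraic entropy, symmetries and linearization of quad equations consistent on the cube}, arXiv:1603.07930.

\bibitem[Hie18]{Hietarinta} J.~Hietarinta, \emph{Search for CAC-integrable homogeneous quadratic triplets of quad equations and their classification by BT and Lax}, arXiv:1806.08511.

\bibitem[Nij02]{Nijhoff} F.~W. Nijhoff, \emph{Lax pair for the Adler (lattice Krichever--Novikov) system}, Phys. Lett. A \textbf{297} (2002), 49--58.

\bibitem[NW01]{NW} F.~W. Nijhoff, A.~J. Walker, \emph{The discrete and continuous Painlev\'e VI hierarchy and the Garnier systems}, Glasgow Math. J. \textbf{43A} (2001), 109--123.

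\end{thebibliography}

\end{document}
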